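\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\quasi}{\operatorname{quasi}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\tn}{\widetilde{n}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Power sums and Linial arrangements]{Power sums and characteristic
quasi-polynomials of Shi and Linial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
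We give a short proof of Yoshinaga's theorem on the Shi and Linial
arrangements of an irreducible root system. Their characteristic
quasi-polynomials are written as explicit sums of powers, from which the
formula for the Shi arrangement, the ``$h$-shift reduction'' and the
``functional equation'' can be read off.

The part of the theorem on the ``Riemann hypothesis'' for $E_6, E_7, E_8$
and $F_4$ was proved by computing roots type by type. We replace these
computations by a single argument, based on an elementary lemma of de Bruijn
and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Truncated affine Weyl arrangements}

Let $\Phi$ be an irreducible root system of rank $\ell$ in a Euclidean space
$V$, with positive system $\Phi^+$ and Coxeter number $h$. Write
$H_{\alpha,j}=\{x\in V\mid(\alpha,x)=j\}$ and
\[
\A_\Phi^{[a,b]}=\{H_{\alpha,j}\mid\alpha\in\Phi^+,\ j\in\bZ,\ a\leq j\leq b\}.
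\]
The intervals $[0,0]$, $[1-k,k]$ and $[1,n]$ give the Coxeter, Shi and Linial
arrangements, and $[1,0]$ gives the empty arrangement.

Let $Z=\{x\in V\mid(\alpha,x)\in\bZ\mbox{ for all }\alpha\in\Phi\}$ be the
coweight lattice. For $\A=\A_\Phi^{[a,b]}$ and $q\geq 1$, put
\[
M(\A;q)=\{\overline{x}\in Z/qZ\mid(\alpha,x)\not\equiv j\bmod q
\mbox{ for all }\alpha\in\Phi^+,\ a\leq j\leq b\}.
\]
For large $q$, the number $\#M(\A;q)$ agrees with a unique quasi-polynomial
on $\bZ$. This is the \emph{characteristic quasi-polynomial}
$\chi_{\quasi}(\A,q)$ of Kamiya, Takemura and Terao \cite{ktt}. One of its
constituents is the usual characteristic polynomial $\chi(\A,t)$.

\subsection{Main results}

Let $c_1,\dots,c_\ell$ be the coefficients of the highest root in the basis
of simple roots, and let $c_0=1$. Put $\tn=\lcm(c_0,\dots,c_\ell)$; this is
the period of the Ehrhart quasi-polynomial of the fundamental alcove. The
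product of the primes dividing $\tn$ is denoted by $\rad(\tn)$. It is $6$ for
$E_6,E_7,F_4$, and $30$ for $E_8$.

Our aim is a simpler proof of the following theorem, which addresses
conjectures of Postnikov and Stanley \cite{ps}.

\begin{theorem}[Yoshinaga {\cite[Theorem 1.2]{yos-worp}}]
\label{thm:main}
Let $k,n\geq 0$.
\begin{itemize}
\item[(i)] $\chi_{\quasi}(\A_\Phi^{[1-k,k]},q)=(q-kh)^\ell$.
\item[(ii)] $\chi_{\quasi}(\A_\Phi^{[1-k,n+k]},q)=
\chi_{\quasi}(\A_\Phi^{[1,n]},q-kh)$.
\item[(iii)] $\chi_{\quasi}(\A_\Phi^{[1,n]},nh-q)=
(-1)^\ell\chi_{\quasi}(\A_\Phi^{[1,n]},q)$.
\item[(iv)] If $\Phi\in\{E_6,E_7,E_8,F_4\}$ and $n\equiv-1\bmod\rad(\tn)$,
then every root of $\chi(\A_\Phi^{[1,n]},t)$ has real part $nh/2$.
\end{itemize}
The identities (i)--(iii) also hold with $\chi$ in place of $\chi_{\quasi}$.
\end{theorem}

In \cite{yos-worp}, parts (i)--(iii) are obtained from a partition into
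partially closed alcoves, Ehrhart reciprocity, and the generalized Eulerian
polynomial of Lam and Postnikov \cite{lp} with its duality. Part (iv) requires
much more. It uses Suter's formulae \cite{sut}, the Lam--Postnikov
factorization, a congruence for Eulerian polynomials derived from the type $A$
theory, and a lemma of \cite{ps}. These reduce (iv) to one explicit polynomial
for each type, whose roots are then located by computation.

The conclusion of (iv) was proved for the classical types in
\cite{ps,ath-lin}. For the exceptional types it was later extended to large
$n$ by Yoshinaga \cite{yos-lin}, and to all $n$ by Tamura \cite{tam}. For the
values of $n$ in (iv), both extensions again rest on computing roots, and we
know of no earlier proof that avoids this. We do not reprove Tamura's theorem
for the other values of $n$.

\subsection{Outline of the proof}

Put $m=n+1$. We first express the generating function of $\#M(\A;q)$ in terms
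of one unknown polynomial $R(z)$. The empty arrangement determines $R(z)$, so
it can be eliminated. The result is
\begin{equation}
\label{eq:closed}
\chi_{\quasi}(\A_\Phi^{[1-k,n+k]},q)=
\sum_{r}\left(\frac{q-kh-c_0r_0-\dots-c_\ell r_\ell}{m}\right)^{\ell},
\end{equation}
where the sum is over those $r\in\{0,\dots,n\}^{\ell+1}$ for which the
fraction is an integer. Parts (i)--(iii) are visible in this formula.

When $\rad(\tn)$ divides $m$, the same generating function shows that
$\chi(\A_\Phi^{[1,n]},t)$ is an average of translates of
$\chi(\A_\Phi^{[0,0]},t)$. The roots of the latter lie in a vertical strip of
half-width less than $h/2$. By de Bruijn's lemma \cite{db}, the averaging
lowers the squared half-width by $\frac{m^2}{12}\sum c_i^2$, or brings it to
zero. This amount is at least $h^2/4$ when $m^2\geq 3(\ell+1)$. Thus the only
numerical check in the proof of (iv) is $36\geq 27$.

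Several ingredients are borrowed. Counting by alcoves goes back to
\cite{ath-adv,bs,ath-gen}. The decomposition in \S\ref{sec:gf} is a
homogeneous form of the Worpitzky partition of \cite{yos-worp} (see also
\cite{aty}), and for $m\geq1$ the resulting count is that of
\cite[Theorems 5.1--5.3]{yos-worp}. We prove it from scratch. The polynomial
$R(z)$ is in fact that of Lam and Postnikov, and the identity
(\ref{eq:empty}) for it appears in \cite[\S 2.5]{yos-lin}. The type $A$
prototype of (\ref{eq:closed}) is \cite[Proposition 3.1]{ath-lin}. Our
contribution is to organize (i)--(iii) around (\ref{eq:closed}) in all types,
and to prove (iv) without computation.

In \S\ref{sec:background} we list the classical facts that we quote. The
generating function is computed in \S\ref{sec:gf}, and Theorem
\ref{thm:main} is proved in \S\ref{sec:main}.

\section{Background}
\label{sec:background}

\subsection{Root systems}
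\label{subsec:rs}

See \cite{bour,hum} for the following facts. Let $\alpha_1,\dots,\alpha_\ell$
be the simple roots, $\widetilde\alpha=\sum_{i=1}^\ell c_i\alpha_i$ the
highest root and $W$ the Weyl group. Then $c_0+\dots+c_\ell=h$, and every root
$\sum d_i\alpha_i$ satisfies $|d_i|\leq c_i$. The \emph{alcoves} are the
components of the complement of all the $H_{\alpha,j}$ ($j\in\bZ$). They are
the sets $wA^\circ+\gamma$ with $w\in W$ and $\gamma\in Z$, where
\[
A^\circ=\{x\in V\mid 0<(\alpha,x)<1\mbox{ for all }\alpha\in\Phi^+\}.
\]
The exponents $e_1\leq\dots\leq e_\ell$ satisfy $0<e_j<h$ and
$e_j+e_{\ell+1-j}=h$.

Finally, $\rad(\tn)$ divides $h$. Indeed, $\tn=1$ in type $A$; $\tn=2$ and $h$
is even in types $B,C,D$; and $(\tn,h)=(6,12)$, $(12,18)$, $(60,30)$,
$(12,12)$, $(6,6)$ for $E_6,E_7,E_8,F_4,G_2$. Hence an integer prime to $\tn$
remains so when a multiple of $h$ is added to it.

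\subsection{Characteristic polynomials}
\label{subsec:char}

We use two standard results.
\begin{itemize}
\item[(F)] (Finite field method \cite[Theorem 2.1]{ath-lin}.) For each
$\A=\A_\Phi^{[a,b]}$ there is an integer $N\geq1$ such that
$\#M(\A;q)=\chi(\A,q)$ for all large $q$ prime to $N$.
\item[(B)] (Brieskorn \cite{bri}; see also \cite{ot}.)
$\chi(\A_\Phi^{[0,0]},t)=\prod_{j=1}^\ell(t-e_j)$.
\end{itemize}

\section{A generating function}
\label{sec:gf}

\subsection{Coordinates attached to an alcove}

An \emph{affine root} is a linear form $\beta(x,q)=(\alpha,x)+jq$ on
$V\times\bR$, with $\alpha\in\Phi$ and $j\in\bZ$. We call $\alpha$ its
\emph{direction}. We say that $\beta$ is \emph{positive on} an alcove $A$ if
$\beta(y,1)>0$ for $y\in A$. Exactly one of $\pm\beta$ is positive on $A$.

\begin{lemma}
\label{lem:coord}
For each alcove $A$ there are affine roots $\beta_0,\dots,\beta_\ell$,
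positive on $A$, such that
\begin{itemize}
\item[(1)] $(\beta_0,\dots,\beta_\ell):Z\times\bZ\to\bZ^{\ell+1}$ is a
bijection, and $\sum_i c_i\beta_i(x,q)=q$;
\item[(2)] every affine root positive on $A$ is a sum of $\beta_i$'s, with
repetitions allowed.
\end{itemize}
\end{lemma}

\begin{proof}
For $A^\circ$, take $\beta_0=q-(\widetilde\alpha,x)$ and
$\beta_i=(\alpha_i,x)$ for $i\geq1$. Then (1) is clear. If
$\alpha=\sum d_i\alpha_i$, then
\[
(\alpha,x)+jq=j\beta_0+\sum_{i=1}^\ell(d_i+jc_i)\beta_i.
\]
Positivity on $A^\circ$ means that $j\geq1$, or that $j=0$ and
$\alpha\in\Phi^+$. In both cases the coefficients are nonnegative, which gives
(2). For $A=wA^\circ+\gamma$, transport these forms by
$(x,q)\mapsto(wx+q\gamma,q)$. This map preserves $q$, the lattice $Z\times\bZ$
and the set of affine roots.
\end{proof}

\subsection{Counting the complement}

Put $Q(z)=\prod_{i=0}^\ell(1-z^{c_i})$.

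\begin{proposition}
\label{prop:gf}
There is a polynomial $R(z)$, depending only on $\Phi$, such that $R(1)>0$
and, for all integers $k,m\geq0$ with $k+m\geq1$,
\begin{equation}
\label{eq:gf}
\sum_{q\geq1}\#M(\A_\Phi^{[1-k,k+m-1]};q)\,z^q=\frac{z^{kh}R(z^m)}{Q(z)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon(\beta)$ be $1$ or $0$ according as the direction of $\beta$
is a positive or a negative root. Put $\tau(\beta)=k+m\varepsilon(\beta)$, so
that $\tau(\beta)\geq\varepsilon(\beta)$. Let $X$ be the set of
$(x,q)\in Z\times\bZ_{>0}$ such that
$\overline{x}\in M(\A_\Phi^{[1-k,k+m-1]};q)$. This condition says that, for
every affine root $\beta$,
\begin{equation}
\label{eq:alt}
\beta(x,q)\geq\tau(\beta)\quad\mbox{or}\quad-\beta(x,q)\geq\tau(-\beta).
\end{equation}
The alternatives exclude each other, because $\tau(\beta)+\tau(-\beta)>0$. For
an alcove $A$, with $\beta_i$ as in Lemma \ref{lem:coord}, put
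\[
\begin{split}
C_A&=\{(x,q)\in Z\times\bZ\mid\beta(x,q)\geq\tau(\beta)
\mbox{ for all $\beta$ positive on }A\}\\
&=\{(x,q)\in Z\times\bZ\mid\beta_i(x,q)\geq\tau(\beta_i)
\mbox{ for }0\leq i\leq\ell\}.
\end{split}
\]
The two descriptions agree by Lemma \ref{lem:coord} (2). Indeed, if
$\beta=\beta_{i_1}+\dots+\beta_{i_p}$, then
$\tau(\beta)\leq\tau(\beta_{i_1})+\dots+\tau(\beta_{i_p})$, since a positive
root is not a sum of negative roots.

We claim that $X$ is the disjoint union of the sets $C_A$. The directions of
the $\beta_i$, weighted by the $c_i$, sum to zero, so one of them is a positive
root. Hence $q\geq\sum c_i\tau(\beta_i)>0$ on $C_A$, and so $C_A\subset X$. Two
distinct alcoves are separated by some affine root, so the $C_A$ are disjoint.
Now let $(x,q)\in X$. Choose $\eta\in A^\circ$ and put $y=(x-\eta)/q$. For
every $\beta$, with direction $\alpha$, the number
$q\beta(y,1)=\beta(x,q)-(\alpha,\eta)$ is not an integer, so $y$ lies in an
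alcove $A$. If $\beta$ is positive on $A$, then
\[
-\beta(x,q)<(-\alpha,\eta)<\varepsilon(-\beta)\leq\tau(-\beta),
\]
so the first alternative in (\ref{eq:alt}) holds. Thus $(x,q)\in C_A$, and the
claim follows.

Let $\gamma\in Z$ act on $X$ by $(x,q)\mapsto(x+q\gamma,q)$. The left-hand side
of (\ref{eq:gf}) counts the orbits, with weight $z^q$. The element $\gamma$
carries $C_A$ to $C_{A+\gamma}$, and $Z$ acts freely on the alcoves with at
most $|W|$ orbits. Choose a set $\Xi$ of representatives of the alcoves modulo
$Z$. Then every orbit in $X$ meets $\bigsqcup_{A\in\Xi}C_A$ exactly once. By
Lemma \ref{lem:coord} (1),
\[
\sum_{(x,q)\in C_A}z^q=\prod_{i=0}^\ell\frac{z^{c_i\tau(\beta_i)}}{1-z^{c_i}}
=\frac{z^{kh+m\asc(A)}}{Q(z)},
\]
where $\asc(A)=\sum_i c_i\varepsilon(\beta_i)$. Hence (\ref{eq:gf}) holds with
$R(z)=\sum_{A\in\Xi}z^{\asc(A)}$.
\end{proof}

Since $Q(z)$ divides $(1-z^{\tn})^{\ell+1}$, the coefficient of $z^q$ in
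$1/Q(z)$ is given by a quasi-polynomial $L(q)$ with period $\tn$. Thus
(\ref{eq:gf}) yields
\begin{equation}
\label{eq:L}
\chi_{\quasi}(\A_\Phi^{[1-k,k+m-1]},q)=\sum_{A\in\Xi}L(q-kh-m\asc(A)).
\end{equation}

\begin{corollary}
\label{cor:prime}
For the arrangements $\A$ in Proposition \ref{prop:gf}, we have
$\chi_{\quasi}(\A,q)=\chi(\A,q)$ for every integer $q$ prime to $\tn$.
\end{corollary}

\begin{proof}
By (\ref{eq:L}), both sides are polynomials on each residue class modulo $\tn$.
A class prime to $\tn$ contains infinitely many positive integers prime to the
number $N$ in (F), by the Chinese remainder theorem.
\end{proof}

\section{Shi and Linial arrangements}
\label{sec:main}

\subsection{The power sum formula and the functional equation}

The empty arrangement has $\#M=q^\ell$. So the case $(k,m)=(0,1)$ of
(\ref{eq:gf}) reads
\begin{equation}
\label{eq:empty}
R(z)=Q(z)\sum_{j\geq1}j^\ell z^j.
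\end{equation}

\begin{theorem}
Formula (\ref{eq:closed}) holds for all $k,n\geq0$ and all $q\in\bZ$.
\end{theorem}

\begin{proof}
Let $m=n+1$. By (\ref{eq:empty}), the right-hand side of (\ref{eq:gf}) is
\[
z^{kh}\prod_{i=0}^\ell(1+z^{c_i}+\dots+z^{nc_i})\cdot\sum_{j\geq1}j^\ell z^{mj}.
\]
For $q>(k+n)h$, the coefficient of $z^q$ is the right-hand side of
(\ref{eq:closed}). The latter is a quasi-polynomial on $\bZ$, because the range
of summation depends only on $q$ modulo $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)--(iii)]
For $n=0$, the sum (\ref{eq:closed}) has the single term $(q-kh)^\ell$. This is
(i). The sum depends on $q$ and $k$ only through $q-kh$. This is (ii). For
$k=0$, the substitution $q\mapsto nh-q$, $r_i\mapsto n-r_i$ changes the sign of
each fraction, because $\sum c_i=h$. This is (iii).

If $q$ is prime to $\tn$, then so are $q-kh$ and $nh-q$. By Corollary
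\ref{cor:prime}, the three identities hold for $\chi$ at infinitely many
integers, and hence identically.
\end{proof}

\begin{example}
Let $\Phi=G_2$ and $n=1$. The $c_i$ are $1,2,3$, and $\sum c_ir_i$ takes the
values $0,1,2,3,3,4,5,6$. For odd $q$, formula (\ref{eq:closed}) with $k=0$
gives
\[
\tfrac14\left((q-1)^2+2(q-3)^2+(q-5)^2\right)=q^2-6q+11.
\]
For even $q$ it gives $q^2-6q+14$. Both agree with \cite[\S 2.5]{yos-lin}.
\end{example}

\begin{remark}
The identity
$\chi(\A_\Phi^{[a,b]},(b-a+1)h-t)=(-1)^\ell\chi(\A_\Phi^{[a,b]},t)$ for
$a\leq1\leq b$ (\cite[Corollary 5.7]{yos-worp}) follows too. Using
$x\mapsto-x$, we may assume $a+b\geq0$. If $a+b\geq1$, combine (ii) and (iii).
If $a+b=0$, then (\ref{eq:L}) with $m=0$, Corollary \ref{cor:prime} and (B)
give $\chi(\A_\Phi^{[-b,b]},t)=\prod_j(t-bh-e_j)$, and the symmetry of the
exponents applies.
\end{remark}

\subsection{The ``Riemann hypothesis''}

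Let $D=d/dt$. Power series in $D$ act on polynomials, and
$e^{\lambda D}p(t)=p(t+\lambda)$. Put
\[
g(t)=\prod_{j=1}^\ell\left(t+\tfrac h2-e_j\right).
\]

\begin{proposition}
\label{prop:average}
If $\rad(\tn)$ divides $m=n+1$, then
\[
\chi\left(\A_\Phi^{[1,n]},t+\tfrac{nh}2\right)=
\left(\prod_{i=0}^\ell\frac{\sinh(mc_iD/2)}{mc_iD/2}\right)g(t).
\]
\end{proposition}

\begin{proof}
Let $q$ be prime to $\tn$. Formula (\ref{eq:L}) for the Coxeter arrangement,
Corollary \ref{cor:prime} and (B) give
\[
R(1)L(q)=\chi(\A_\Phi^{[0,0]},q+h)=g\left(q+\tfrac h2\right).
\]
By the hypothesis on $m$, each $q-m\asc(A)$ is also prime to $\tn$. So
(\ref{eq:L}) for the Linial arrangement becomes
\[
\chi(\A_\Phi^{[1,n]},q)=\frac1{R(1)}\sum_{A\in\Xi}
g\left(q+\tfrac h2-m\asc(A)\right).
\]
This holds for infinitely many $q$, so it is an identity of polynomials.
Setting $q=t+nh/2$, we get
\[
\chi\left(\A_\Phi^{[1,n]},t+\tfrac{nh}2\right)=
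\frac{e^{mhD/2}R(e^{-mD})}{R(1)}\,g(t).
\]
As $s\to0^+$, we have
\[
\sum_{j\geq1}j^\ell e^{-js}=\left(-\frac d{ds}\right)^{\ell}\frac1{e^s-1}
=\frac{\ell!}{s^{\ell+1}}+O(1).
\]
Also $e^{hs/2}Q(e^{-s})=\prod_i2\sinh(c_is/2)$. Hence (\ref{eq:empty}) gives
\[
e^{hs/2}R(e^{-s})=\ell!\,c_0\cdots c_\ell
\prod_{i=0}^\ell\frac{\sinh(c_is/2)}{c_is/2}+O(s^{\ell+1}).
\]
In particular $R(1)=\ell!\,c_0\cdots c_\ell$. Now substitute $s=mD$ in the
Taylor series, and use $D^{\ell+1}g=0$.
\end{proof}

Gessel \cite{ges} makes a similar use of the pole at $z=1$ to prove the
congruence for Eulerian polynomials mentioned in the introduction.

Let $\mathcal P$ be the set of monic real polynomials $p$ of degree $\ell$ with
$p(-t)=(-1)^\ell p(t)$. For $p\in\mathcal P$, let $\delta(p)$ be the largest
value of $|\Re\zeta|$ over the roots $\zeta$ of $p$. By \S\ref{subsec:rs}, we
have $g\in\mathcal P$ and $\delta(g)<h/2$. The operator
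\[
\cosh(\lambda D):p(t)\longmapsto\tfrac12\left(p(t+\lambda)+p(t-\lambda)\right)
\]
preserves $\mathcal P$ for real $\lambda$. The next lemma is due to de Bruijn
\cite{db}; we include its proof. Iterating it is a known technique; see
\cite{bc}, which also shows that averaging over an interval narrows a strip of
roots.

\begin{lemma}
\label{lem:db}
If $p\in\mathcal P$ and $\lambda>0$, then
\[
\delta(\cosh(\lambda D)p)^2\leq\max\{0,\ \delta(p)^2-\lambda^2\}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ have real part $x>0$, with $x^2>\delta(p)^2-\lambda^2$. By symmetry,
it suffices to show that $|p(\zeta+\lambda)|>|p(\zeta-\lambda)|$. The roots of
$p$ are symmetric about the imaginary axis. So $p$ is a product of factors
\[
t-v\sqrt{-1}\qquad\mbox{and}\qquad(t-v\sqrt{-1})^2-u^2,
\]
with $v\in\bR$ and $0<u\leq\delta(p)$. For such a factor $\varphi$, write
$\zeta-v\sqrt{-1}=x+y\sqrt{-1}$. Then
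$|\varphi(\zeta+\lambda)|^2-|\varphi(\zeta-\lambda)|^2$ equals
\[
4\lambda x\qquad\mbox{and}\qquad 8\lambda x\,(x^2+y^2+\lambda^2-u^2),
\]
respectively. Both numbers are positive.
\end{proof}

\begin{theorem}
\label{thm:rh}
Let $\Phi$ be any irreducible root system. Suppose that $\rad(\tn)$ divides
$m=n+1$ and that $m^2\geq3(\ell+1)$. Then every root of
$\chi(\A_\Phi^{[1,n]},t)$ has real part $nh/2$.
\end{theorem}

\begin{proof}
Iterating $\sinh s=2\sinh(s/2)\cosh(s/2)$ gives the locally uniformly
convergent product $(\sinh s)/s=\prod_{j\geq1}\cosh(s/2^j)$. By Proposition
\ref{prop:average}, $\chi(\A_\Phi^{[1,n]},t+nh/2)$ is therefore the
coefficientwise limit, as $J\to\infty$, of
\[
g_J=\left(\prod_{i=0}^\ell\prod_{j=2}^{J}\cosh\frac{mc_iD}{2^j}\right)g
\ \in\mathcal P.
\]
By the Cauchy--Schwarz inequality and $\sum c_i=h$,
\[
\sum_{i=0}^\ell\sum_{j\geq2}\left(\frac{mc_i}{2^j}\right)^2
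=\frac{m^2}{12}\sum_{i=0}^\ell c_i^2
\geq\frac{m^2h^2}{12(\ell+1)}\geq\frac{h^2}4>\delta(g)^2.
\]
Repeated use of Lemma \ref{lem:db} shows that $\delta(g_J)=0$ for large $J$.
The roots of a monic polynomial of degree $\ell$ depend continuously on its
coefficients, so the roots of the limit also lie on the imaginary axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Here $m\geq6$ and $\ell\leq8$. Hence $m^2\geq36\geq27\geq3(\ell+1)$, and
Theorem \ref{thm:rh} applies.
\end{proof}

\end{document}
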